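\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\sc #1}\smallskip}

\title{Singular reduction of polysymplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the polysymplectic Marsden--Weinstein theorem of Marrero, Rom\'an-Roy, Salgado and Vilari\~no to non-free actions and singular values of the momentum map. Under one estimate, which holds at all regular and weakly regular values and at every value in the symplectic case, the reduced space is Whitney stratified by orbit types and has bi-Lipschitz conical local models. The two conditions of the original theorem make all the strata polysymplectic. Without the estimate, any closed set can occur as a reduced space.

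We also give a pointwise criterion that is necessary and sufficient for the reduced space to be a stratified polysymplectic space for all nearby structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Marsden and Weinstein \cite{MW} proved that a level set of a momentum map, divided by a free and proper action of the isotropy group of its value, is a symplectic manifold. For non-free actions the level set has quadratic singularities \cite{AMM}, and the quotient is a stratified space with symplectic strata. This is the theorem of Sjamaar and Lerman \cite{SL}, extended to proper actions by Bates and Lerman \cite{BL}. Its proof rests on the equivariant Darboux theorem.

Polysymplectic manifolds carry $k$ closed $2$-forms with no common kernel. G\"unther \cite{Gu} used them to describe classical field theories. The first correct reduction theorem for them is due to Marrero, Rom\'an-Roy, Salgado and Vilari\~no \cite[Theorem 3.17]{MRSV}. It assumes that $\mu$ is a regular value of the momentum map $J$, that $G_\mu$ acts freely and properly on $J^{-1}(\mu)$, and that two linear conditions hold. The necessary and sufficient condition for the reduced forms to have no common kernel was spelled out by Mart\'inez Alba \cite{Ma} and by Blacker \cite{Bl}, who also considered orbifold quotients. Clean, or weakly regular, values are allowed in \cite{Ma,LRVZ}, equivariance is removed in \cite{LRVZ}, and the relation between the two linear conditions is discussed in \cite{GM,CLRZ}.

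All these theorems require a smooth level set. The singular results for $k\geq2$ known to us concern special geometries. The closest is Mayrand's stratification of hyperk\"ahler quotients \cite{May}, which builds on \cite{DS} and uses a holomorphic normal form. A general polysymplectic manifold has neither Darboux coordinates nor a complex structure.

The purpose of this paper is to remove freeness and regularity from the theorem of \cite{MRSV}, and to determine how far this can be done. There are two main results.
\begin{itemize}
\item Theorem \ref{thmA} gives singular reduction at every \emph{tame} value. Tameness means, roughly, that the map $(v_1,\dots,v_k)\mapsto\sum_A\imath_{v_A}\omega^A$ is uniformly injective on vectors tangent to the orbits, even where their dimension jumps.
\item Theorem \ref{thmB} is an exact criterion, valid for every proper action and every value. It depends only on the linear data at a point $x$, and it decides whether the reduced spaces of all nearby structures are stratified polysymplectic spaces near $x$. If its first part fails, arbitrarily small perturbations have reduced spaces that are not even locally connected.
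\end{itemize}

The proofs use no normal form. They rely on a lemma that produces invariant Lipschitz vector fields by successive blow-ups. The general ideas have classical sources: blowing up a zero set with nondegenerate quadratic part \cite{AMM,BMS}, gradient inequalities that imply determinacy \cite{Kuo}, and trivialization by controlled vector fields \cite{Ve,Mo}.

Section \ref{s2} fixes notation and shows that the Sjamaar--Lerman theorem has no unconditional polysymplectic analogue. Section \ref{s3} treats tame values. Section \ref{s4} contains the criterion and some examples, one of which shows that the bi-Lipschitz local model cannot be made $C^1$. Hamiltonian systems are reduced in Section \ref{s5}. The Lipschitz lemma is proved in Appendix \ref{app}.

Throughout, data are $C^\infty$ unless otherwise stated. We write $V^K$ for the vectors fixed by a group $K$, $\g\cdot y$ for the tangent space to the orbit of $y$, and $a\lesssim b$ for an inequality with a locally uniform constant. Induction on a compact Lie group means induction on its dimension and then on its number of components.

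\section{Comments on reduction at singular values: two counterexamples}\label{s2}

\subsection{Polysymplectic manifolds, momentum maps and linear models}

A \emph{Hamiltonian $G$-space} $(M,\omega,\Phi,J)$ consists of closed $2$-forms $\omega=(\omega^1,\dots,\omega^k)$ on $M$, an action $\Phi$ of a Lie group $G$ that preserves them, and a $Coad^k$-equivariant map $J\colon M\to(\g^*)^k$ with $\imath_{\xi_M}\omega^A=d\langle J^A,\xi\rangle$. It is \emph{polysymplectic} if $\bigcap_A\ker\omega^A=0$. Our inductions pass through degenerate spaces, so the lemmas and propositions below do not assume this condition.

Fix $\mu\in(\g^*)^k$, and let $Z=J^{-1}(\mu)$ and $\pi_\mu\colon Z\to M_\mu=Z/G_\mu$. For $\lambda=(\lambda_1,\dots,\lambda_k)\in\g^k$, let $\lambda_M$ be the $k$-vector field with components $(\lambda_A)_M$, and put $J_\lambda=\sum_A\langle J^A-\mu_A,\lambda_A\rangle$. Then
\begin{equation}\label{flat}
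dJ_\lambda=\flat_\omega(\lambda_M),\qquad\text{where}\quad\flat_\omega(v_1,\dots,v_k)=\sum_A\imath_{v_A}\omega^A .
\end{equation}
By equivariance, for $x\in Z$ and $g\in G_\mu$,
\begin{equation}\label{equiv}
G_x\subseteq G_\mu,\qquad \g\cdot x\cap\ker T_xJ=\g_\mu\cdot x,\qquad J_{Ad_g\lambda}(g\cdot y)=J_\lambda(y).
\end{equation}
We often use \emph{averaging}: a linear functional invariant under a compact group is zero if it vanishes on the fixed vectors.

Let $x\in Z$ have compact isotropy group $H=G_x$. The forms $\omega^A(x)$ descend to $H$-invariant forms $\omega_x^A$ on the \emph{normal space}
\[
\N_x=\ker T_xJ\,/\,\g_\mu\cdot x .
\]
This is a Hamiltonian $H$-space with momentum map $\langle Q_x^A(v),\xi\rangle=\frac12\omega^A_x(\xi\cdot v,v)$. We call it the \emph{linear model} at $x$, and always consider it at the value $0$. We also define
\[
C_x=Q_x^{-1}(0),\qquad R_x=\ker\flat_\omega\cap(\g\cdot x)^k .
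\]
The $H$-module $R_x$ vanishes exactly when the image of $T_xJ$ is the whole annihilator of $\h^k$.

With $\ker T_xJ$ in place of $T_xZ$, the two conditions of \cite{MRSV} make sense at every point of $Z$:
\begin{align}
\ker T_xJ^A&=\ker T_xJ+\ker\omega^A(x)+\g_{\mu_A}\cdot x\quad\text{for every }A,\label{A1}\\
\g_\mu\cdot x&=\bigcap_A\big(\ker\omega^A(x)+\g_{\mu_A}\cdot x\big)\cap\ker T_xJ.\label{A2}
\end{align}

\begin{lemma}\label{lin}
If \eqref{A1} and \eqref{A2} hold at $x$, then $\N_x$ and $\N_x^H$ are polysymplectic vector spaces.
\end{lemma}
\begin{proof}
Let $v\in\ker T_xJ$ be orthogonal to $\ker T_xJ$ for every $\omega^A$. It is also orthogonal to $\g\cdot x$. By \eqref{A1}, it is $\omega^A$-orthogonal to $\ker T_xJ^A=(\g\cdot x)^{\perp,\omega^A}$, so $v\in\xi_M(x)+\ker\omega^A(x)$ for some $\xi\in\g$. Applying $T_xJ^A$ gives $\xi\in\g_{\mu_A}$. By \eqref{A2}, $v\in\g_\mu\cdot x$. Thus $\N_x$ is polysymplectic. So is $\N_x^H$, because by averaging it is orthogonal to its invariant complement.
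\end{proof}

\subsection{Two counterexamples}\label{counter}

Conditions \eqref{A1} and \eqref{A2} do not control the singularities, even for free actions. Let $F$ be any closed subset of a symplectic manifold $(P,\sigma)$, and let $f\geq0$ be a smooth function with zero set $F$. On $M=S^1\times\R\times P$, with coordinates $(t,p)$ on the first two factors, put
\[
\omega^1=dt\wedge dp,\qquad\omega^2=dt\wedge df+\sigma .
\]
This structure is polysymplectic. The circle acts freely, with $J=(p,f)$. At points of $Z=J^{-1}(0)$ we have
\[
df=0,\qquad\ker T_xJ=\ker dp,\qquad\ker\omega^1=TP,\qquad\ker\omega^2=\langle\partial_t,\partial_p\rangle,
\]
so \eqref{A1} and \eqref{A2} hold. The reduced space is $F$.

Singular reduction also fails for the standard model. Let $SO(2)$ act on $(T^1_2)^*\R^2$, with $J(q,p_1,p_2)=(q\times p_1,q\times p_2)$. The action is free away from the origin. There $J^{-1}(0)$ is the union of the two $4$-manifolds $\{q=0\}$ and $\{q,p_1,p_2\text{ collinear}\}$, which cross. Hence the free part of $J^{-1}(0)$ is not a manifold. Moreover, both forms vanish on $\{q=0\}$.

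\section{Singular reduction of polysymplectic manifolds}\label{s3}

In this section we only assume that $G_\mu$ acts properly on $Z$.

\subsection{Tame values}

Let $x\in Z$ and $H=G_x$. A \emph{slice} at $x$ is an $H$-invariant submanifold $\Sigma\ni x$ such that $G_\mu\times_H\Sigma\to M$ is a local diffeomorphism which is injective on $G_\mu\times_H(Z\cap\Sigma)$.

Every small invariant $\Sigma$ with $T_xM=T_x\Sigma\oplus\g_\mu\cdot x$ is a slice. Indeed, suppose that $g_ny_n=y_n'$ with $y_n,y_n'\to x$ in $Z\cap\Sigma$. By properness a subsequence of $g_n$ converges to an element of $H$, and local injectivity at $[e,x]$ then gives $g_n\in H$.

For a slice, $(Z\cap\Sigma)/H$ is open in $M_\mu$, and $G_y=H_y$ for $y\in Z\cap\Sigma$. We identify $\N_x$ with $\ker T_xJ\cap T_x\Sigma$. We shrink slices when needed, and use $H$-invariant metrics.

\begin{definition}\label{tame}
The value $\mu$ is {\rm tame at $x$} if there are a slice $\Sigma$, an $H$-invariant subspace $\Lambda\subseteq\g^k$ and a constant $c>0$ such that
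\begin{itemize}
\item[(T1)] $Z\cap\Sigma=\{y\in\Sigma\mid J_\lambda(y)=0\text{ for all }\lambda\in\Lambda\}$;
\item[(T2)] $|\flat_\omega(\lambda_M(y))|\geq c\,|\lambda_M(y)|$ for all $y\in Z\cap\Sigma$ and $\lambda\in\Lambda^{H_y}$.
\end{itemize}
It is {\rm tame} if it is tame at every point of $Z$.
\end{definition}

\begin{remark}\label{rem}{\rm
The main case is $\Lambda=\g^k$, for which (T1) is automatic. The following values are tame.
\begin{enumerate}
\item Regular values and, more generally, weakly regular values, for which $Z$ is a submanifold with $T_xZ=\ker T_xJ$. Take for $\Lambda$ an invariant complement of $\{\lambda\mid dJ_\lambda(x)=0\}$.
\item Every value when $k=1$ and $\omega$ is symplectic, since $\flat_\omega$ is then invertible.
\item Every value for a product of symplectic Hamiltonian $G_A$-spaces, with $G=\prod_AG_A$. Take $\Lambda=\{\lambda\mid\lambda_A\in\g_A\}$.
\end{enumerate}}
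\end{remark}

\subsection{Marsden--Weinstein reduction at tame values}

We first pass to a fixed point of a compact group, and then straighten the level set.

\step{Step 1}

Given a slice $\Sigma$ and an invariant subspace $\Lambda$, choose an $H$-invariant splitting
\begin{equation}\label{split}
\Lambda=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2,\qquad\Lambda_0=\Lambda\cap\h^k,\qquad\Lambda_0\oplus\Lambda_2=\{\lambda\in\Lambda\mid dJ_\lambda(x)=0\}.
\end{equation}
The covectors $dJ_\lambda(x)$ vanish on $\g_\mu\cdot x$, so $\lambda\mapsto dJ_\lambda(x)|_{T_x\Sigma}$ is injective on $\Lambda_1$. Hence
\[
B=\{y\in\Sigma\mid J_\lambda(y)=0\text{ for all }\lambda\in\Lambda_1\}
\]
is an invariant submanifold. Identify it equivariantly with a ball in $V=T_xB\supseteq\N_x$. Write $V=V^H\oplus W$ and $y=u+w$ accordingly.

For $v\in V^k$ and $e\in V$, put $\omega_y(v,e)=\sum_A\omega^A(y)(v_A,e)$. If $\lambda\in\h^k$, then $dJ_\lambda(y)=\omega_y(\lambda\cdot w,\cdot)$ on $B$. Therefore $J_\lambda$ vanishes on $B^H$, and
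\begin{equation}\label{int}
J_\lambda(u+w)=\int_0^1t\,\omega_{u+tw}(\lambda\cdot w,w)\,dt,\qquad\lambda\in\h^k .
\end{equation}

\begin{lemma}\label{chart}
Assume {\rm(T1)} and {\rm(T2)}, and let $S=Z\cap\Sigma$. After shrinking $\Sigma$:
\begin{enumerate}
\item $S=\{y\in B\mid\Lambda_2^{H_y}=0\text{ and }J_\lambda(y)=0\text{ for all }\lambda\in\Lambda_0\}$. In particular, $B^H\subseteq S$.
\item $|\lambda\cdot w|\lesssim\big|\omega_y(\lambda\cdot w,\cdot)|_V\big|$ for $y\in S$ and $\lambda\in\Lambda_0^{H_y}$.
\item Let $y\in S$ and $K=H_y$. Near $y$, the set $S\cap V^K$ is a submanifold whose points have isotropy group $K$. Its tangent space consists of the vectors of $V^K$ annihilated by all $dJ_\lambda$ with $\lambda\in\Lambda_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\lambda\in\Lambda_2$ and $y\to x$ we have $|\lambda|\lesssim|\lambda_M(y)|$ and $|dJ_\lambda(y)|=o(1)|\lambda|$. So (T2) forces $\Lambda_2^{H_y}=0$ for $y\in S$. Conversely, if $\Lambda_2^{H_y}=0$, then $J_\lambda(y)=0$ for all $\lambda\in\Lambda_2$ by averaging. Now apply (T1).

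(2) The covectors $dJ_\nu(y)$ with $\nu\in\Lambda_1$ parametrize the conormal space of $B$ in $\Sigma$. Let $\nu$ minimize the norm of $dJ_{\lambda+\nu}(y)|_{T_y\Sigma}$. It is unique, hence fixed by $H_y$, and the minimum is the norm of $dJ_\lambda(y)|_{T_yB}$. Since $dJ_{\lambda+\nu}(y)$ vanishes on $\g_\mu\cdot y$, condition (T2) gives
\[
|(\lambda+\nu)_M(y)|\lesssim\big|dJ_\lambda(y)|_{T_yB}\big| .
\]
It remains to prove $|\lambda_M(y)|\lesssim|(\lambda+\nu)_M(y)|$. Otherwise there are $y_n\to x$ in $S$, $\lambda_n\in\h^k$ and $\nu_n\in\Lambda_1$ with $|(\lambda_n)_M(y_n)|=1$ and $(\lambda_n+\nu_n)_M(y_n)\to0$. The $\nu_n$ are bounded, so a subsequence of $(\lambda_n)_M(y_n)$ converges to a unit vector with components in $\g\cdot x$. These components also lie in $T_x\Sigma\cap\ker T_xJ$, because $\h\cdot y_n\subseteq T_{y_n}\Sigma\cap\ker T_{y_n}J$. By \eqref{equiv} they vanish, a contradiction.

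(3) Points of $V^K$ near $y$ have isotropy group $K$. By (1) and averaging, $S\cap V^K$ is defined in $B^K$ by the functions $J_\lambda$ with $\lambda\in\Lambda_0^K$. Those with $\lambda\cdot y=0$ vanish identically on $B^K$, by \eqref{int}. For $\lambda\neq0$ in a complement, $dJ_\lambda(y)|_V$ is nonzero by (2). It is $K$-invariant, so it is nonzero on $V^K$. The implicit function theorem applies.
\end{proof}

\step{Step 2}

\begin{prop}\label{model}
Assume that $\mu$ is tame at $x$. There are a closed $H$-invariant cone $C\subseteq C_x$ with $C+V^H=C$, a neighbourhood $D$ of $0$ in $V$, and an equivariant bi-Lipschitz homeomorphism $\varphi\colon D\to D$ such that
\[
\varphi(y)=y+O(|y|^2),\qquad\varphi(C\cap D)=S\cap D .
\]
Moreover, let $y=u+w\in S\cap D$ with $w\neq0$, and let $e\in V^H$ and $a\in\R$. Then $S\cap V^{H_y}$ has a tangent vector at $y$ of the form
\begin{equation}\label{tang}
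e+aw+\delta,\qquad\delta\in W,\qquad|\delta|\lesssim|w|\,(|e|+|a||w|).
\end{equation}
\end{prop}
\begin{proof}
If $W=0$, take $C=V$ and $\varphi=\mathrm{id}$. Otherwise let $\Sp$ be the unit sphere of $W$, and write $y=u+rs$ with $s\in\Sp$. Let $I$ be a small open cube centred at $0$ in $\R\times V^H$, with coordinates $p=(p_0,\dots,p_d)=(r,u)$. Put
\[
\tilde S=\{(p,s)\in I\times\Sp\mid r>0,\ u+rs\in S\},\qquad\Theta_{(p,s)}(v)=\int_0^1t\,\omega_{u+trs}(v,s)\,dt .
\]
By \eqref{int}, $\tilde J_\lambda=r^{-2}J_\lambda(u+rs)=\Theta_{(p,s)}(\lambda\cdot s)$ is smooth across $r=0$ for $\lambda\in\h^k$. Its differential along $\Sp$ is the restriction of $\omega_y(\lambda\cdot s,\cdot)$ to $T_s\Sp$.

On $\tilde S$, the restriction of $\omega_y(\lambda\cdot s,\cdot)$ to $V^H\oplus\R s$ is $O(r)|\lambda\cdot s|$. For $V^H$ this holds because $\omega^A(u)(W,V^H)=0$ by invariance. For $s$ it follows from $\tilde J_\lambda=0$, which gives
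\[
\omega_y(\lambda\cdot s,s)=2\int_0^1t\,(\omega_y-\omega_{u+trs})(\lambda\cdot s,s)\,dt .
\]
So, for $I$ small, Lemma \ref{chart}(2) yields
\[
|\lambda\cdot s|\lesssim\big|\omega_y(\lambda\cdot s,\cdot)|_{T_s\Sp}\big|\qquad\text{on }\tilde S,\quad\lambda\in\Lambda_0^{H_s}.
\]
Apply Lemma \ref{lip} on $I\times\Sp$, with $E=T\Sp$, the subspace $\Lambda_0$, $b(v)=\omega_y(v,\cdot)|_{T_s\Sp}$ and $\gamma=-\partial\Theta/\partial p_i$. Here $b$ and $\gamma$ act through the projection onto $(T\Sp)^k$. We obtain invariant locally Lipschitz vector fields
\[
\Xi_i=\partial/\partial p_i+X_i,\qquad X_i\text{ tangent to }\Sp,\qquad\Xi_i\tilde J_\lambda=0\ \text{ on }\tilde S\quad(\lambda\in\Lambda_0).
\]
By Lemma \ref{chart}(3), they are tangent to the submanifolds $S\cap V^{H_y}$. In $V$ they read $s+rX_0$ and $e_i+rX_i$, where $e_1,\dots,e_d$ is the basis of $V^H$. After shrinking $I$ this proves \eqref{tang}.

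By tangency and uniqueness of integral curves, an integral curve of $\Xi_i$ through a point of $\tilde S$ stays in $\tilde S$ for a short time in both directions. Since $\tilde S$ is closed in $\{r>0\}$, it stays there as long as $r>0$.

Starting at $(0,s)$, follow $\Xi_0,\dots,\Xi_d$ in this order for times $p_0,\dots,p_d$, and call the endpoint $(p,\psi_p(s))$. Each $\psi_p$ is an equivariant homeomorphism of $\Sp$, and $\psi_0=\mathrm{id}$. Both $\psi_p(s)$ and $\psi_p^{-1}(s)$ are Lipschitz in $(p,s)$. The closed set
\[
L=\{s\in\Sp\mid(p,\psi_p(s))\in\tilde S\}
\]
is the same for all $p$ with $r>0$, because the path leaves $r=0$ at once. Define
\begin{equation}\label{phi}
C=V^H+\big(\{0\}\cup\R_{>0}L\big),\qquad\varphi(u+rs)=u+r\,\psi_{(r,u)}(s).
\end{equation}
The map $\varphi$ and its inverse are Lipschitz by \eqref{polar}, and $|\psi_p(s)-s|\lesssim|p|$ gives $\varphi(y)=y+O(|y|^2)$. It follows that $C$ is the tangent cone of $S$ at $0$. Hence $C\subseteq\N_x$, and $Q_x$ vanishes on $C$ by \eqref{int}.
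\end{proof}

The \emph{pieces} of $M_\mu$ are the connected components of the sets of orbits with a given $G_\mu$-conjugacy class of isotropy groups. The pieces of $Z$ are their preimages. A \emph{Whitney stratification} is a locally finite partition into manifolds that satisfies the frontier condition and Whitney's condition (b).

On $M_\mu$, condition (b) refers to the usual singular charts $[u+w]\mapsto(u,\rho(w))$. Here $\rho$ is a system of homogeneous generators of the invariant polynomials on $W$, which we take to include $|w|^2$. These charts embed each orbit type manifold, and condition (b) does not depend on the chart \cite{Sc,Pf}.

\begin{theorem}\label{thmA}
Let $(M,\omega,\Phi,J)$ be a polysymplectic Hamiltonian $G$-space. Assume that $\mu$ is a tame value and that $G_\mu$ acts properly on $Z=J^{-1}(\mu)$. Then:
\begin{enumerate}
\item Each piece $P$ of $M_\mu$ is a manifold, $\pi_\mu^{-1}(P)$ is a submanifold of $M$, and $\pi_\mu\colon\pi_\mu^{-1}(P)\to P$ is a submersion. There are unique closed $2$-forms $\omega_P^A$ on $P$ with $\pi_\mu^*\omega_P^A=i^*\omega^A$, where $i$ is the inclusion.
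\item The pieces form Whitney stratifications of $Z$ and of $M_\mu$.
\item Near $\pi_\mu(x)$, the space $M_\mu$ is homeomorphic to a neighbourhood of the vertex in $C/G_x$, for a closed invariant cone $C\subseteq C_x$. The homeomorphism is induced by the equivariant bi-Lipschitz map of Proposition \ref{model}.
\item $(T_{\pi_\mu(x)}P,\omega_P)\cong(\N_x^{G_x},\omega_x)$. In particular, if \eqref{A1} and \eqref{A2} hold on $Z$, then every stratum is polysymplectic.
\end{enumerate}
The same statements hold over any invariant open subset of $Z$ on which $\mu$ is tame.
\end{theorem}
\begin{proof}
By Lemma \ref{chart}(1), the piece of $Z$ through $x$ is locally $G_\mu/H\times B^H$, and its quotient is $B^H$. On this piece, $i^*\omega^A$ is invariant. It is also horizontal, because $J$ is constant there. So it descends, which gives (1). Since $\N_x\subseteq V$ and $V^H$ is tangent to $Z$, we have $V^H=\N_x^H$. With Lemma \ref{lin} this gives (4). Item (3) is Proposition \ref{model}.

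We prove (2). For fixed $s\in L$, the points $\varphi(u+rs)$ with $r>0$ form a connected set with constant isotropy group, whose closure contains $D\cap V^H$. Every piece meeting $(S\cap D)\setminus V^H$ contains such a set. Hence the closure of one piece meets any other piece in an open and closed subset, which is the frontier condition. These pieces also all meet the compact set $\varphi(r_0L)$, for a fixed small $r_0>0$. The isotropy groups there are proper subgroups of $H$, so local finiteness follows by induction on $H$.

To check (b) on $Z$, let $\mathfrak p$ be a complement of $\h$ in $\g_\mu$. In the chart $(\eta,y)\mapsto\exp(\eta)\cdot y$ on $\mathfrak p\times\Sigma$, the pieces are products with $\mathfrak p$. So it is enough to consider $y=u+w\in S$ with $w\neq0$, and $u'\in B^H$. By \eqref{tang} with $e=u-u'$ and $a=1$, the secant $y-u'$ differs from a tangent vector at $y$ by $O(|w|)\,|y-u'|$. This proves (b).

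On $M_\mu$, take $a=\frac12$ instead. The generators $\rho$ have degree at least $2$. Hence $T_w\rho(w/2)=\rho(w)+O(|w|^3)$ and $|T_w\rho(\delta)|\lesssim|w||\delta|$. So the image of \eqref{tang} in the chart differs from the secant $(u-u',\rho(w))$ by $O\big(|w|^2|u-u'|+|w|^3\big)$. The secant has length at least $\max(|u-u'|,|w|^2)$, and (b) follows.
\end{proof}

\begin{remark}{\rm
By Remark \ref{rem}, the theorem contains \cite[Theorem 3.17]{MRSV}, the regular and clean versions of \cite{Bl,Ma}, and the stratification statements of \cite{SL,BL}. Its proof uses equivariance only through \eqref{equiv}. It therefore also applies to the affine actions on $(\g^*)^k$ of \cite{LRVZ}.}
\end{remark}

\section{A necessary and sufficient condition}\label{s4}

Tameness is a condition on a whole neighbourhood, whereas regularity is a pointwise condition that survives perturbations. This suggests the following question.
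\begin{center}
\emph{Which linear data at $x$ guarantee singular reduction near $x$, for all nearby structures?}
\end{center}
In this section $G$ acts properly on $M$.

\subsection{Stable and reducible points}

If $v\in C_x\setminus\N_x^H$, then $H_v$ is a proper subgroup of $H=G_x$. So the following recursive definitions terminate.

\begin{definition}\label{stable}
A point $x\in Z$ is {\rm stable} if
\begin{itemize}
\item[(S1)] $R_x^{H_v}=0$ for every nonzero $v\in C_x$, and
\item[(S2)] every $v\in C_x\setminus\N_x^H$ is a stable point of the linear model.
\end{itemize}
It is {\rm reducible} if $\N_x^H$ is polysymplectic and every $v\in C_x\setminus\N_x^H$ is a reducible point of the linear model.
\end{definition}

Both notions depend only on $\omega(x)$, the representation of $H$ on $T_xM$, and the subspace $\g\cdot x$. When $H$ is trivial, $x$ is stable if and only if it is a regular point of $J$ or $\N_x=0$. In that case reducibility is the condition of \cite{Bl,Ma}.

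A \emph{perturbation} of $(\omega,J)$ is another Hamiltonian structure $(\omega',J')$ for the same action, defined on an invariant neighbourhood of $x$, such that $J'(y)-J(y)$ annihilates $(\g_y)^k$ at every point $y$. This requirement excludes shifting the value of $J$ at a fixed point, which changes the quotient even for $k=1$. Every invariant $\R^k$-valued $1$-form $\beta$ defines a perturbation
\begin{equation}\label{exact}
\omega'=\omega-d\beta,\qquad J'_\lambda=J_\lambda+\beta(\lambda_M),\qquad\text{where}\quad\beta(\lambda_M)=\sum_A\beta^A\big((\lambda_A)_M\big).
\end{equation}
Closeness of perturbations means uniform closeness of $(\omega',J')$ to $(\omega,J)$ on a compact neighbourhood of $x$. By \eqref{flat}, $J'$ is then $C^1$-close to $J$.

\subsection{The criterion}

We use the notation of Step 1 of Section \ref{s3}, with $\Lambda=\g^k$ and with $\Sigma$ a slice for the action of $G_\mu$ on all of $M$. Choose $\Lambda_1\oplus\Lambda_2=\mathfrak m^k$, where $\mathfrak m$ is an invariant complement of $\h$ in $\g$. Then $V=\N_x$, and $\Lambda_2\cong R_x$ as $H$-modules.

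Take equivariant coordinates $\Sigma=B\times B'$ whose second component is given by the functions $J_\lambda$, $\lambda\in\Lambda_1$. For a close perturbation, the common zero set in $\Sigma$ of the $J'_\lambda$, $\lambda\in\Lambda_1$, is the graph of an equivariant $C^1$-small map $B\to B'$.

\step{Step 1: sufficiency}

\begin{prop}\label{suff}
Let $x$ be stable. There is a neighbourhood $U$ of $x$ such that, for every sufficiently close perturbation, $\mu$ is tame at all points $y\in U\cap J'^{-1}(\mu)$. If $x$ is also reducible, the spaces $\N_y^{G_y}$ of the perturbation are polysymplectic. For $(\omega,J)$ itself, the cone of Proposition \ref{model} is $C_x$.
\end{prop}
\begin{proof}
\emph{Rescaling.} Let $(\omega_n,J_n)\to(\omega,J)$ be perturbations, and let $y_n\to x$ with $J_n(y_n)=\mu$. Acting by elements of $G_\mu$ that tend to $e$, we may assume $y_n\in\Sigma$. Let $f_n\colon B\to\Sigma$ parametrize the graph described above, and write $y_n=f_n(u_n+w_n)$.

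The forms $\Omega_n=f_n^*\omega_n$ converge uniformly near $0$ to $\omega|_B$. They have the $H$-momentum map $F_{n,\lambda}=J_{n,\lambda}\circ f_n$, $\lambda\in\h^k$. This map vanishes on $B^H$, because $J_{n,\lambda}=J_\lambda=0$ on $\Sigma^H$.

After passing to a subsequence, there are two cases. Either $w_n=0$ for all $n$, or $r_n=|w_n|>0$ and $s_n=w_n/r_n$ converges to a unit vector $s\in W$. In the second case put, for $|v|<2$,
\[
\Omega_n'(v)=\Omega_n(u_n+r_nv),\qquad F_n'(v)=r_n^{-2}F_n(u_n+r_nv).
\]
Then $F'_{n,\lambda}(v)=\int_0^1t\,\Omega'_n(tv)(\lambda\cdot v,v)\,dt$. Thus $(\Omega_n',F_n')$ are perturbations of the linear model, and they converge to it. Since $F_n'(s_n)=0$, we get $s\in C_x\setminus V^H$.

\emph{The case $C_x=\{0\}$.} Here $V^H=0$ and the second case cannot occur. So, near $x$ and for close perturbations, the equations $J'_\lambda=0$ with $\lambda\in\h^k\oplus\Lambda_1$ define a single $H$-fixed point of $\Sigma$. If this point belongs to $J'^{-1}(\mu)$, then (T1) and (T2) hold there with $\Lambda=\h^k\oplus\Lambda_1$, and its piece is a point. All the assertions follow.

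\emph{The case $C_x\neq\{0\}$.} We prove, by induction on $H$, the assertion about the cone together with the following claims. For every sequence as above and all large $n$, with $K_n=G_{y_n}$:
\begin{itemize}
\item[(a)] $K_n$ is conjugate in $G_\mu$ to $H_v$ for some $v\in C_x$;
\item[(b)] $|\lambda_M(y_n)|\lesssim|dJ_{n,\lambda}(y_n)|$ for $\lambda\in(\g^k)^{K_n}$, uniformly in $n$;
\item[(c)] if $x$ is reducible, the space $\N_{y_n}^{K_n}$ of $(\omega_n,J_n)$ is polysymplectic.
\end{itemize}
It suffices to prove these along a subsequence of any given subsequence. Arguing by contradiction, (b) and (c) give the first two assertions of the proposition, with $\Lambda=\g^k$.

If $w_n=0$, then $K_n=H$, so (a) holds. Also $\Lambda_2^{H}=0$ by (S1).

In the second case, $s$ is a stable point of the linear model. Its cone $C_s$ is nonzero, since it contains the class of the radial vector $s$, which is fixed by $H_s$. By induction, (a)--(c) hold for $(\Omega'_n,F'_n,s_n)$, and $C_x$ is modelled near $s$ on the whole cone $C_s$. Hence $K_n=H_{s_n}$ is conjugate in $H$ to the isotropy group of a nonzero point of $C_x$. This gives (a), and (S1) gives $\Lambda_2^{K_n}=0$.

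In both cases, a $K_n$-fixed $\lambda$ therefore has the form $\lambda_0+\lambda_1$, with $\lambda_0\in(\h^k)^{K_n}$ and $\lambda_1\in\Lambda_1$. We have $f_n^*dJ_{n,\lambda}=dF_{n,\lambda_0}$. The inductive estimate, multiplied by $r_n$, gives
\[
|(\lambda_0)_M(y_n)|\lesssim|dJ_{n,\lambda}(y_n)|,
\]
and this is trivial when $w_n=0$. It follows that
\[
|\lambda_1|\lesssim|dJ_{n,\lambda_1}(y_n)|\leq|dJ_{n,\lambda}(y_n)|+|\flat_{\omega_n}((\lambda_0)_M(y_n))|\lesssim|dJ_{n,\lambda}(y_n)| .
\]
This proves (b).

Since $\Lambda_2^{K_n}=0$, a $K_n$-fixed vector of $T_{y_n}\Sigma$ lies in $\ker TJ_n$ exactly when it is tangent to the graph and annihilated by $dF_n$. So, if $w_n=0$, the space $\N_{y_n}^{K_n}$ is $V^H$ with the forms $\Omega_n(u_n)$. Otherwise it is the corresponding space of $(\Omega_n',F_n')$ at $s_n$, up to a constant factor in the forms. Now (c) follows from the openness of nondegeneracy and from the induction.

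By (b), $\mu$ is tame at $x$, so Proposition \ref{model} provides a cone $C\subseteq C_x$. Let $s\in C_x\cap W$ be a unit vector and $K=H_s$. Condition (S1) at $s$, applied to the radial vector, gives $R_s^K=0$. Let $\lambda$ range over a complement of $\{\lambda\mid\lambda\cdot s=0\}$ in $(\h^k)^K$. The corresponding components of $Q_x$ then have independent differentials on $W^K$ at $s$. They are the $C^1$ limits of the functions $v\mapsto r^{-2}J_\lambda(rv)$ as $r\to0$, so these functions have common zeros $s_r\to s$ in $W^K$. By \eqref{int} and averaging, $J_\lambda(rs_r)=0$ for all $\lambda\in\h^k$. By (S1) at $x$, the same holds for $\lambda\in\Lambda_2$. Thus $rs_r\in Z$, and $s$ lies in the tangent cone $C$. Hence $C=C_x$.
\end{proof}

\step{Step 2: necessity}

\begin{prop}\label{nec}
Let $U$ be a neighbourhood of $x$. Consider the perturbations \eqref{exact} with $\beta$ supported in the orbit of a compact subset of $U$.
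\begin{enumerate}
\item If $x$ is not stable, there are arbitrarily $C^1$-small $\beta$ for which $J'^{-1}(\mu)/G_\mu$ is not locally connected at the class of some point of $U$.
\item If $x$ is not reducible, there are arbitrarily $C^1$-small $\beta$ for which $\N_y^{G_y}$ is degenerate at some $y\in U\cap J'^{-1}(\mu)$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Extension.} Since $T_xB\cap\g\cdot x=0$, we may assume that $B$ lies in a slice $\Sigma'=B\times B''\subset U$ for the action of the whole group $G$. Along $\Sigma'$ we have $T_yM=T_y\Sigma'\oplus\mathfrak m\cdot y$.

Let $\alpha$ be an invariant $\R^k$-valued $1$-form on $B$, and let $a\colon B\to\Lambda_2^*$ be equivariant, both supported in $\frac12B$. Extend them to $\Sigma'$ using the projection onto $B$ and a fixed invariant cutoff on $B''$. Define $\beta$ along $\Sigma'$ by
\[
\beta|_{T\Sigma'}=\alpha,\qquad\beta(\lambda_M)=0\quad(\lambda\in\Lambda_1),\qquad\beta(\lambda_M)=\langle a,\lambda\rangle\quad(\lambda\in\Lambda_2),
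\]
and extend it by $G$-invariance and by zero. It depends linearly and $C^1$-continuously on $(\alpha,a)$. For small data, the graph defined by the $\Lambda_1$-equations contains $B$, so it equals $B$. Hence $J'^{-1}(\mu)\cap\Sigma$ is the subset of $B$ given by
\begin{equation}\label{eqs}
J_\lambda(y)+\alpha(\lambda\cdot y)=0\quad(\lambda\in\h^k),\qquad J_\lambda(y)+\langle a(y),\lambda\rangle=0\quad(\lambda\in\Lambda_2).
\end{equation}

\emph{Linearization.} Put $\theta^A_y(e)=\int_0^1t\,\omega^A(ty)(e,y)\,dt$ on $B$. Then $\omega=-d\theta$, and $J_\lambda(y)=\theta(\lambda\cdot y)$ for $\lambda\in\h^k$. Let $\theta_0$ be the linear part of $\theta$. Let $\chi$ be an invariant cutoff equal to $1$ on the ball $B_\varepsilon$, supported in $B_{2\varepsilon}$, with $|d\chi|\lesssim1/\varepsilon$. Define
\[
\alpha_1=\chi\,(\theta_0-\theta),\qquad\langle a_1,\lambda\rangle=-\chi\,J_\lambda\quad(\lambda\in\Lambda_2).
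\]
Both have $C^1$ norm $O(\varepsilon)$, because $\theta_0-\theta$ and these $J_\lambda$ vanish to second order at $0$.

Now take $(\alpha,a)=(\alpha_1+\alpha_2,a_1+a_2)$ with $\alpha_2$ and $a_2$ supported in $B_\varepsilon$. On $B_\varepsilon$, the forms and the first equations of \eqref{eqs} are those of the linear model perturbed by $\alpha_2$. The second equations become $a_2=0$. If $a_2$ is identically zero, the reduced space over $B_\varepsilon$, its isotropy groups and its normal spaces are those of the perturbed linear model.

\emph{Induction on $H$.} Dilations of the linear model preserve stability and reducibility. So a point $v\in C_x$ that violates Definition \ref{stable} may be taken in $B_\varepsilon$.

If (S2) fails at $v$, obtain $\alpha_2$ by induction from the linear model at $v$, and take $a_2=0$. The same argument proves (2), unless $\N_x^H$ is already degenerate, in which case $\beta=0$ will do.

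Finally, suppose that (S1) fails at $v\neq0$. Since $(\Lambda_2^*)^{H_v}\neq0$, there is an equivariant map $a_0\colon V\to\Lambda_2^*$, supported in $B_\varepsilon$, with $a_0(v)\neq0$. Choose a smooth function $\kappa$ on $\R$ whose zeros are exactly $|v|^2$ and the numbers $|v|^2+1/n$, $n\geq1$. Take $\alpha_2=0$ and $a_2(y)=\tau\,\kappa(|y|^2)\,a_0(y)$, with $\tau>0$ small. Near $H\cdot v$, the level set is $\{y\in C_x\mid\kappa(|y|^2)=0\}$. The invariant function $|y|^2$ takes countably many values on this set. It is not constant on any neighbourhood of $v$, because $C_x$ contains the ray through $v$. So the quotient is not locally connected at $[v]$.
\end{proof}

The two steps answer the question raised above.

\begin{theorem}\label{thmB}
Let $(M,\omega,\Phi,J)$ be a polysymplectic Hamiltonian $G$-space with proper action, let $\mu$ be any value, and let $x\in J^{-1}(\mu)$. The following are equivalent:
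\begin{enumerate}
\item $x$ is stable and reducible.
\item There is a neighbourhood $U$ of $x$ such that, for every sufficiently close polysymplectic perturbation, the pieces of the reduced space form over $U$ a Whitney stratification by polysymplectic manifolds.
\end{enumerate}
Moreover, $x$ is stable if and only if {\rm(2)} holds without requiring the strata to be polysymplectic, and if and only if all those reduced spaces are locally connected over some $U$. In that case $M_\mu$ is homeomorphic near $\pi_\mu(x)$, through an equivariant bi-Lipschitz map, to a neighbourhood of the vertex in the linear reduced space $Q_x^{-1}(0)/G_x$.
\end{theorem}
\begin{proof}
Sufficiency and the last assertion follow from Proposition \ref{suff} and Theorem \ref{thmA}.

For necessity, note that the perturbations of Proposition \ref{nec} are polysymplectic when $\beta$ is small, since the support of $\beta$ is compact modulo $G$. Whitney stratified spaces are locally connected \cite{Pf}. So each of the stated properties forces $x$ to be stable, by Proposition \ref{nec}(1). Then Proposition \ref{suff} and Theorem \ref{thmA}(4) identify $\N_y^{G_y}$ with the tangent space of the piece, for close perturbations and $y$ near $x$. By Proposition \ref{nec}(2), statement (2) forces $x$ to be reducible.
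\end{proof}

\subsection{Examples}

\subsubsection{Symplectic and hyperk\"ahler manifolds}

If $k=1$, then $R_x=0$ and $\N_x$ is symplectic. By induction, every point is stable and reducible.

The same holds for the three K\"ahler forms of a hyperk\"ahler manifold, when $G_\mu=G$. Indeed, $\g\cdot x$ is then isotropic, so its images under the three complex structures are mutually orthogonal and $R_x=0$. The spaces $\N_x$ and $\N_x^H$ are again hyperk\"ahler. This agrees with the stratification of \cite{DS,May}.

\subsubsection{Diagonal circle actions}\label{diag}

Let $S^1$ act on $\R^2\times\mathbb C^n$ by scalar multiplication on $\mathbb C^n$. Write $z_j=\sqrt{2\varrho_j}\,e^{i\phi_j}$, and let $a_1,\dots,a_n\colon\R^2\to\R^k\setminus\{0\}$ be smooth. Put
\[
\omega^A=du_1\wedge du_2-d\Big(\sum_ja_j^A(u)\,\varrho_j\,d\phi_j\Big),\qquad J=\sum_j\varrho_j\,a_j(u).
\]
This structure is polysymplectic near $z=0$. We claim that $x=(u,0)$ is stable if and only if $0$ is not in the convex hull of $k$ or fewer of the $a_j(u)$, and that $x$ is then reducible. This is the weak hyperbolicity condition of \cite{LV}.

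We have $R_x=0$. A point $v\in C_x$ with $z\neq0$ has trivial isotropy and $\N_v\neq0$. It is therefore stable exactly when the vectors $a_j$, for $j$ in the support $T$ of $z$, span $\R^k$. Carath\'eodory's theorem gives the first claim.

A null vector of $\N_v$ is represented by $\sum_{j\in T}t_j\,\partial/\partial\phi_j$, where multiplication by $(t_j)$ preserves the linear relations among $(a_j)_{j\in T}$. Let $T'$ be a level set of $j\mapsto t_j$. The coordinate projection onto $T'$ also preserves these relations. So $\sum_{j\in T'}\varrho_ja_j=0$, and by stability $(a_j)_{j\in T'}$ spans $\R^k$. If $l\in T\setminus T'$, write $a_l$ in terms of these vectors. Projecting this relation gives $a_l=0$, which is impossible. Thus $(t_j)$ is constant, the null vector is tangent to the orbit, and $x$ is reducible.

\subsubsection{The local model is not of class $C^1$}

In the previous example take $k=2$, $n=4$ and
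\[
a_1=(1,0),\qquad a_2=(0,1),\qquad a_3=(-1,-1),\qquad a_4=(-1,-t),\qquad t=2+u_1 .
\]
For small $u$, the point $(u,0)$ is stable and reducible. The tangent cone of $Z$ there is $\R^2\times\Gamma_t$, where $\Gamma_t=\{z\mid\sum_j|z_j|^2a_j=0\}$.

The real quadratic forms vanishing on $\Gamma_t$ form a $4$-torus module. No quadratic monomial of nonzero weight vanishes on $\Gamma_t$, so this module is the pencil spanned by $J^1$ and $J^2$. The four degenerate members of the pencil have cross-ratio $t$, up to permutation. Hence each $\Gamma_t$ is linearly isomorphic to only finitely many of the others.

An equivariant $C^1$ local diffeomorphism taking $C_{(0,0)}$ to $Z$ would make all the $\Gamma_t$ with $t$ near $2$ linearly isomorphic. So the map $\varphi$ of Proposition \ref{model} cannot in general be a $C^1$ diffeomorphism.

\section{Polysymplectic Hamiltonian systems on the strata}\label{s5}

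The reduction of the dynamics in \cite[Theorem 4.4]{MRSV} extends to the singular case.

\begin{corollary}
Under the hypotheses of Theorem \ref{thmA}, let $\mathcal H$ be a $G_\mu$-invariant function and let $\flat_\omega(X_1,\dots,X_k)=d\mathcal H$. Assume that each $X_A$ is $G_\mu$-invariant and satisfies $TJ(X_A)=0$ on $Z$. Then $X_A$ is tangent to every piece of $Z$ and projects to a vector field $Y_A$ on each stratum $P$. Moreover, $\sum_A\imath_{Y_A}\omega_P^A=d\mathcal H_P$, where $\mathcal H_P\circ\pi_\mu=\mathcal H\circ i$.
\end{corollary}
\begin{proof}
At $x\in Z$ we have $X_A(x)\in(\ker T_xJ)^{G_x}\subseteq\N_x^{G_x}\oplus\g_\mu\cdot x$, which is the tangent space of the piece. By invariance, $X_A$ projects. The pullback of the reduced equation by the submersion $\pi_\mu$ is the restriction of the original equation.
\end{proof}

\section{Conclusions and future work}

In the polysymplectic Marsden--Weinstein theorem, freeness and regularity can be replaced by tameness, and the quotient is then a Whitney stratified space. Section \ref{counter} shows that some hypothesis is needed. Theorem \ref{thmB} identifies the exact one, provided that the conclusion is required to survive $C^0$-small perturbations of the forms.

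We do not claim that stability is necessary for an individual structure: weakly regular values, for instance, are tame but need not be stable. At unstable points, such as those of the second counterexample, one may look for stratifications finer than the one by orbit types. The equivariant general position theory of \cite{Bi,Fi} seems the natural tool for this.

\appendix
\section{Invariant Lipschitz solutions}\label{app}

For unit vectors $s,s'$ and $r,r'\geq0$ we have
\begin{equation}\label{polar}
|rs-r's'|^2=(r-r')^2+rr'|s-s'|^2 .
\end{equation}
Consequently, if $X(u,r,s)$ is bounded and Lipschitz, then $u+rs\mapsto rX(u,r,s)$ is Lipschitz on bounded sets.

\begin{lemma}\label{lip}
Let a compact Lie group $H$ act on a manifold $Y$. Let $E\to Y$ be an $H$-vector bundle, $S\subseteq Y$ an invariant subset and $\Lambda\subseteq\h^k$ an invariant subspace. Let $b\colon T^1_kY\to E^*$ and $\gamma\colon T^1_kY\to\R$ be smooth, equivariant and linear on the fibres, where $T^1_kY$ is the sum of $k$ copies of $TY$. Assume that, near every point of $Y$,
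\begin{equation}\label{hyp}
|\lambda_Y(y)|\lesssim|b(\lambda_Y(y))|\qquad\text{for }y\in S,\ \lambda\in\Lambda^{H_y}.
\end{equation}
Then $E$ has an invariant locally Lipschitz section $X$ such that
\begin{equation}\label{solve}
\langle b(\lambda_Y(y)),X(y)\rangle=\gamma(\lambda_Y(y))\qquad\text{for }y\in S,\ \lambda\in\Lambda .
\end{equation}
\end{lemma}
\begin{proof}
We use invariant metrics and argue by induction on $H$. Equation \eqref{solve} is affine in $X$. By an invariant partition of unity, it is enough to solve it near the orbit of each $x\in Y$.

\emph{Case 1: $K=H_x\neq H$.} Let $\Sigma$ be a slice at $x$. Choose a $K$-invariant splitting $\Lambda=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2$, where $\Lambda_0=\Lambda\cap\mathfrak k^k$ and $\Lambda_0\oplus\Lambda_2$ is the kernel of $\lambda\mapsto b(\lambda_Y(x))$.

As in Lemma \ref{chart}(1), inequality \eqref{hyp} gives $\Lambda_2^{H_y}=0$ for $y\in S\cap\Sigma$ near $x$. By averaging, every invariant section satisfies the equations for $\Lambda_2$.

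The map $\nu\mapsto b(\nu_Y(y))$ is injective on $\Lambda_1$ near $x$. Let $E'\subseteq E|_\Sigma$ be the annihilator of its image. Let $X_0$ be the unique section of $(E')^\perp$ that solves the equations for $\Lambda_1$ on $\Sigma$. It is smooth and $K$-invariant.

It remains to find a section $X'$ of $E'$ that solves \eqref{solve} for the data
\[
K,\quad\Sigma,\quad S\cap\Sigma,\quad\Lambda_0,\quad b'=b(\cdot)|_{E'},\quad\gamma'=\gamma-\langle b(\cdot),X_0\rangle .
\]
For $y\in S\cap\Sigma$ and $\lambda\in\Lambda_0^{K_y}$, the norm of $b'(\lambda_Y(y))$ is the minimum of $|b((\lambda+\nu)_Y(y))|$ over $\nu\in\Lambda_1$. The minimizer is unique, hence fixed by $K_y=H_y$. Therefore
\[
|\lambda_Y(y)|\lesssim|(\lambda+\nu)_Y(y)|\lesssim|b'(\lambda_Y(y))| .
\]
The first inequality holds because $\lambda_Y$ is tangent to $\Sigma$, while $\nu\mapsto\nu_Y(x)$ is injective on $\Lambda_1$ with image meeting $(T_x\Sigma)^k$ only in $0$. So $X'$ exists by induction. Extend $X_0+X'$ to $H\cdot\Sigma$ by invariance.

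\emph{Case 2: $x$ is fixed.} Near $x$, identify $Y$ with a ball in a representation $V^H\oplus W$, and $E$ with the product of this ball and a representation $E_0$. If $W=0$, take $X=0$.

Otherwise let $\tilde Y$ be the manifold of triples $(u,r,s)$, with $u\in V^H$ and $r\in\R$ small and $s$ in the unit sphere $\Sp$ of $W$. On $\tilde Y$ take the bundle $\tilde Y\times E_0$ and the set $\tilde S=\{r>0,\ u+rs\in S\}$. For $v\in(T\tilde Y)^k$, let $v'\in W^k$ be its component tangent to $\Sp$, and put
\[
\tilde b(v)=b_{u+rs}(v'),\qquad\tilde\gamma(v)=r^{-1}\gamma_{u+rs}(v').
\]
By invariance, $\gamma_u$ vanishes on $W^k$. So $\tilde\gamma$ is smooth across $r=0$. Dividing \eqref{hyp} by $r$ shows that it holds for the new data.

No point of $\tilde Y$ is fixed by $H$. Hence Case 1 and a partition of unity give a solution $\tilde X$ on $\tilde Y$. Define $X(u+rs)=r\tilde X(u,r,s)$ for $r\geq0$. This section is invariant, and it is Lipschitz near $x$ by \eqref{polar}. For $y=u+rs\in S$ with $r>0$,
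\[
\langle b(\lambda\cdot y),X(y)\rangle=r^2\langle b_y(\lambda\cdot s),\tilde X\rangle=r\,\gamma_y(\lambda\cdot s)=\gamma(\lambda\cdot y).
\]
For $r=0$, both sides of \eqref{solve} vanish.
\end{proof}

\end{document}
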